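# Tight extensions of multimatroids and the excluded minors for vf-safe delta-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Hoogeboom proved that the 2-matroids extending to tight 3-matroids are exactly the vf-safe delta-matroids. They asked which $k$-matroids extend to tight $(k+1)$-matroids. We answer this for every $k\ge2$, in terms of one evaluation of the transition polynomial. We then show that the extendable $k$-matroids have finitely many excluded minors if and only if $k=2$. Specifically, every excluded minor for vf-safe delta-matroids under deletion and contraction has at most 26 elements. As an application, we prove the Brijder–Hoogeboom conjecture that the vf-safe matroids have exactly five excluded minors.

## 1. Introduction

A delta-matroid is *vf-safe* if every set system obtained from it by twists and loop complementations is a delta-matroid. A *tight extension* of a $k$-matroid $Z$ is a tight $(k+1)$-matroid from which $Z$ is obtained by deleting a transversal. Multimatroid terminology is recalled in Section 2.

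For a $k$-matroid $Z$ with $n$ skew classes and nullity function $\nu$, put
$$
\tau(Z)=(-1)^n\sum_{T\text{ transversal}}(-k)^{\nu(T)},\qquad \Pi_k=\{1,-k,k^2,-k^3,\dots\}.
$$
Up to sign, $\tau(Z)$ is the unweighted transition polynomial of $Z$ evaluated at $-k$. For a matroid $M$, regarded as a 2-matroid, $\tau(M)=(-1)^{|E(M)|}T_M(-1,-1)$, where $T_M$ is the Tutte polynomial.

### Previous results

Brijder and Hoogeboom [6] proved the following.

* A 2-matroid has a tight extension if and only if its delta-matroid is vf-safe. This gives a bijection between vf-safe delta-matroids and tight 3-matroids [6, Theorem 17].
* For $k\ge2$, a $k$-matroid $Z$ has at most one tight extension [6, Theorem 13]. If it has one, then $\tau(Z)\in\Pi_k$ [6, Theorem 9].

They posed the problem of characterizing the extendable $k$-matroids [6, §5.1], and treated only $k=2$. They also showed that quaternary matroids are vf-safe [7]. They conjectured [5; 6, §4] that the vf-safe matroids form the class $\mathcal N$ of matroids with no minor isomorphic to
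$$
U_{2,6},\quad U_{4,6},\quad P_6,\quad F_7^-,\quad (F_7^-)^*. \tag{1}
$$

The strongest later characterization known to us is due to Bonin, Chun and Noble [1]. A proper set system is a vf-safe delta-matroid if and only if it has no *3-minor* isomorphic to a twisted dual of $(\{1,2,3\},\{\emptyset,\{1,2,3\}\})$. Here 3-minors use a third operation besides deletion and contraction, so their theorem does not bound the size of the ordinary excluded minors. Of these, they report that a computer search "turns up many examples with apparently little structure".

### New results

Our first theorem extends the Brijder–Hoogeboom correspondence from $k=2$ to all $k\ge 2$. It is also a converse to their evaluation theorem.

**Theorem 1.** *Let $k\ge2$. A $k$-matroid $Z$ has a tight extension if and only if $\tau(N)\in\Pi_k$ for every minor $N$ of $Z$. Hence, on a fixed carrier, deleting a fixed transversal is a bijection from the tight $(k+1)$-matroids onto the $k$-matroids with this property.*

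Our main theorem shows that, for $k=2$, only minors of bounded size need to be examined.

**Theorem 2.** *Every excluded minor $D$ for the class of vf-safe delta-matroids, under deletion and contraction, has at most 26 elements and satisfies $\tau(D)=-5$. Thus there are finitely many excluded minors. A delta-matroid is vf-safe if and only if it has no minor $N$ on at most 26 elements with $\tau(N)=-5$.*

For larger $k$ there is no such bound.

**Theorem 3.** *For all $k\ge3$ and $n\ge2$, there is a $k$-matroid with $n$ skew classes that has no tight extension, although all its proper minors do.*

Finally, we prove the conjecture.

**Theorem 4.** *A matroid is vf-safe if and only if it has no minor isomorphic to a matroid in (1).*

No proof uses a computer. We do not claim that 26 is optimal. The matroid $F_7^-$ shows that the optimal bound is at least 7.

As recorded in [6, §8.2], Vertigan [14, Theorem 8.3] had already related $\mathcal N$ to the evaluation $T_M(-1,-1)$. We do not use his result. The new content of Theorem 4 is vf-safety.

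## 2. Preliminaries

We follow Bouchet [2, 3]; see also [4, 6]. Let $(\omega_v)_{v\in V}$ be disjoint finite sets, the *skew classes*, each of size at least 2. A *transversal* contains exactly one element of each class, and a *subtransversal* is a subset of a transversal. We write $S+x$ for $S\cup\{x\}$.

A *multimatroid* $Z$ is given by a nullity function $\nu$ on subtransversals such that:

* **(M1)** on the subsets of each transversal, $|S|-\nu(S)$ is a matroid rank function;
* **(M2)** if $S$ is disjoint from $\omega_v$, then at most one $x\in\omega_v$ has $\nu(S+x)>\nu(S)$.

It is a *$k$-matroid* if all classes have size $k$. By (M1) and (M2),
$$
\nu(S)=\min\{\nu(T):T\supseteq S\text{ a transversal}\}. \tag{2}
$$
For a subtransversal $S$, the *minor* $Z|S$ has as its classes those disjoint from $S$. Its nullity function is $S'\mapsto\nu(S\cup S')-\nu(S)$.

We view transversals as points of $X=\prod_v\omega_v$. A *line in direction $v$* is obtained by fixing all coordinates except the $v$th. Two distinct points are *adjacent* if they lie on a line.

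A function $f:X\to\mathbb Z$ is *tight* if, on each line, it takes some value $m+1$ at exactly one point and the value $m$ at all other points. Its values at adjacent points then differ by at most 1. A multimatroid is *tight* if $\nu$ is a tight function on $X$.

We use the following dictionary [6, §5]. Delta-matroids $D$ on $V$ correspond to 2-matroids with classes indexed by $V$. Transversals correspond to subsets $Y\subseteq V$, and nullity corresponds to
$$
d_D(Y)=\min\{|Y\triangle B|:B\text{ feasible}\}.
$$
Minors of the 2-matroid correspond to deletion–contraction minors of $D$. A matroid $M$ is regarded as the delta-matroid of its bases, and then $d_M(Y)=r(M)+|Y|-2r(Y)$.

## 3. Every tight function is a nullity function

We first show that, when all classes have at least three elements, tightness alone implies the multimatroid axioms. Up to sign, the tightness condition also appears in the theory of valuations of near polygons, where related local-to-global results are known [8, 9]. We give a direct proof of what we need.

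Let $f$ be tight on $X$. After choosing $v\in V$, write points as $(t,y)$ with $t\in\omega_v$. Then
$$
f_t(y):=f(t,y)=m(y)+[t=\theta(y)]
$$
for unique functions $m$ and $\theta$. Here $[\cdot]$ is 1 if the statement holds and 0 otherwise. Each $f_t$ is tight.

**Lemma 5.** *Suppose that all classes have size at least 3 and that $f$ is tight.*

*(a) A point with no neighbour of smaller value is a global minimum of $f$.*

*(b) The set of global minima of $f$ is connected.*

*(c) For every $v$ and $t\in\omega_v$, we have $\min f_t=\min f+1$ if $\theta$ is identically $t$, and $\min f_t=\min f$ otherwise.*

*Proof.* First observe that
$$
\text{if $y,y'$ are adjacent and $m(y)\ne m(y')$, then $\theta(y)=\theta(y')$.} \tag{3}
$$
Indeed, if $m(y)>m(y')$, then $f(\theta(y),y)\ge m(y')+2$. Hence $f(\theta(y),y')\ge m(y')+1$, which gives $\theta(y')=\theta(y)$.

We use induction on $|V|$, the case $V=\emptyset$ being trivial. Normalize so that $\min f=\min m=0$.

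(c) If $\theta$ is identically $t$, then $f_t=m+1$. Conversely, suppose $\min f_t>0$. Then $\theta=t$ on the nonempty set $Y_0=\{y:m(y)=0\}$. So $\min f_t=1$, and the set of minima of $f_t$ is $Y_0\cup Y_1$, where
$$
Y_1=\{y:m(y)=1,\ \theta(y)\ne t\}.
$$
By (3), no point of $Y_0$ is adjacent to a point of $Y_1$. By (b) for $f_t$, the set $Y_1$ is empty.

Suppose $\theta(y)\neq t$ for some $y$, and choose such a $y$ with $f_t(y)$ least. It is not a global minimum of $f_t$. By (a) for $f_t$, it has a neighbour $y'$ with $f_t(y')<f_t(y)$. The choice of $y$ gives $\theta(y')=t$, and so
$$
m(y')<f_t(y')<f_t(y)=m(y).
$$
This contradicts (3).

(a) Suppose $(t,y)$ has no neighbour of smaller value. Then $\theta(y)\ne t$, and $y$ minimizes $f_t$ by induction. By (c), $f(t,y)=0$.

(b) Let $(t,y)$ and $(t',y')$ be global minima. As $|\omega_v|\ge3$, we can choose $s\in\omega_v\setminus\{\theta(y),\theta(y')\}$. Then $(s,y)$ and $(s,y')$ are global minima, equal or adjacent to the given ones. By induction they are joined by a path of minima of $f_s$. ∎

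**Proposition 6.** *Suppose that all classes have size at least 3. Every tight function $f$ with minimum 0 is the nullity function, on transversals, of a tight multimatroid.*

*Proof.* Define $\nu(S)=\min\{f(T):T\supseteq S\}$, so that $\nu(\emptyset)=0$. Let $S$ be disjoint from $\omega_v$, and let $x\in\omega_v$.

Apply Lemma 5(c) to the restriction of $f$ to the transversals containing $S$. It shows that $\nu(S+x)-\nu(S)=1$ if every line in direction $v$ among these transversals has its maximum at $x$. Otherwise the increment is 0.

This proves (M2). It also shows that the increment cannot decrease when $S$ grows. So, within each transversal, the increments of $|S|-\nu(S)$ lie in $\{0,1\}$ and are nonincreasing in $S$. This proves (M1). ∎

## 4. Proof of Theorem 1

Let $Z$ be a $k$-matroid with $n$ classes. Add a new element, written $*$, to each class, and let $\widehat X=\prod_v(\omega_v+*)$. For $y\in\widehat X$, let $S$ be the subtransversal formed by its non-star coordinates, and define
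$$
F_Z(y)=(-1)^{n-|S|}\sum_{T\in X,\ T\supseteq S}(-k)^{\nu(T)}=(-k)^{\nu(S)}\,\tau(Z|S). \tag{4}
$$
The function $F_Z$ agrees with $(-k)^\nu$ on $X$ and sums to zero on every line of $\widehat X$. By induction on the number of stars, it is the only function with these two properties.

Since $\tau(Z|S)$ is an integer, $F_Z(y)\in\Pi_k$ if and only if $\tau(Z|S)\in\Pi_k$. So we must show that $Z$ has a tight extension exactly when all values of $F_Z$ lie in $\Pi_k$.

Suppose $Z$ has a tight extension with nullity function $\hat\nu$. Each line sum of $(-k)^{\hat\nu}$ has the form $k(-k)^m+(-k)^{m+1}=0$. Hence $F_Z=(-k)^{\hat\nu}$.

For the converse we use the following observation.

> **(5)** If $k+1$ members of $\Pi_k$ sum to zero, then for some $m$ they consist of $k$ copies of $(-k)^m$ and one copy of $(-k)^{m+1}$.

To see this, suppose the least exponent $m$ occurs $c$ times. Dividing by $(-k)^m$ and reducing modulo $k$ gives $k\mid c$. Since $1\le c\le k+1$ and $k\ge2$, we have $c=k$. The remaining term is then determined.

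Now suppose $F_Z=(-k)^f$ with $f$ taking nonnegative integer values. By (5), $f$ is tight. Its minimum is 0, because $Z$ has a transversal of nullity 0. Proposition 6 gives a tight $(k+1)$-matroid with nullity $f$ on transversals. Deleting the stars leaves a $k$-matroid with the same nullity as $Z$ on all transversals. By (2), it is $Z$.

The extension is unique because its nullity function is determined by $F_Z$. ∎

In particular, the class of extendable $k$-matroids is closed under minors.

## 5. Proof of Theorem 2

Let $D$ be a delta-matroid on $V$ that is not vf-safe, but all of whose proper minors are. Put $n=|V|$ and $F=F_D$, and write
$$
\Pi=\Pi_2=\{1,-2,4,-8,16,\dots\}.
$$
Let $o$ be the all-star point. By Theorem 1 and (4),
$$
F(o)=\tau(D)\notin\Pi,\qquad F(y)=(-2)^{f(y)}\in\Pi\quad\text{for }y\ne o.
$$
By (5), $f$ satisfies the tightness condition on every line avoiding $o$. Delta-matroids with at most one element have $\tau\in\{1,-2\}$, so $n\ge2$.

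We determine $F$ near $o$, encode the next layers of values as families of 3-sets and 4-sets, and show that such families exist only for $n\le26$.

### 5.1. A normal form

Suppose the two elements of each class are named $a_v$ and $b_v$. For $S\subseteq V$, let $g(S)$ be the value of $F$ at the point with coordinate $a_v$ for $v\in S$ and stars elsewhere. For $A\subseteq S$, put
$$
\langle A,S\rangle=(-1)^{|S\setminus A|}\sum_{A\subseteq R\subseteq S}g(R).
$$
Since $F$ has zero line sums, $\langle A,S\rangle$ is the value of $F$ at the point with $a$'s on $A$, $b$'s on $S\setminus A$, and stars elsewhere.

**Lemma 7.** *The names can be chosen so that $g(S)=1$ whenever $|S|\in\{1,2\}$. Moreover, $g(\emptyset)=\tau(D)=-5$.*

*Proof.* Fix distinct $u,v\in V$, and consider the four points whose non-star coordinates are exactly $u$ and $v$. They form a 4-cycle along which $f$ changes by at most 1 at each step. Their $F$-values sum to $F(o)$.

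Let $m$ be the least of their four exponents. After subtracting $m$, the multiset of exponents is one of
$$
0000,\quad 0001,\quad 0011,\quad 0111,\quad 0112.
$$
The corresponding values of $F(o)/(-2)^m$ are $4,1,-2,-5,1$. Since $F(o)\notin\Pi$, the pattern is $0111$ and $F(o)=-5(-2)^m$. In particular, $m$ does not depend on $u$ and $v$.

By the line sums, the two points whose only non-star coordinate is $u$ have exponents $m$ and $m+2$. Name the corresponding elements $a_u$ and $b_u$, respectively, and do this for every $u$. In each 4-cycle above, the point of exponent $m$ then has coordinates $a_u,a_v$. So $g(S)=(-2)^m$ for $|S|\in\{1,2\}$.

It remains to prove that $m=0$. The restriction of $f$ to the points with $u$th coordinate $a_u$ is tight. Among these points, the one with stars in all other coordinates has exponent $m$, and its neighbours have exponent $m$ or $m+1$. By Lemma 5(a), $f\ge m$ at all these points.

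Hence $2^m$ divides every $g(S)$, including $g(\emptyset)$. It therefore divides every $\langle A,S\rangle$, that is, every value of $F$. But $F=1$ at any feasible set of $D$, so $m=0$. ∎

From now on we use only Lemma 7 and the following rules.

* **(R1)** If $S\ne\emptyset$, then $g(S)$ and $g(S+v)$ lie in $\Pi$, and their exponents differ by at most 1. In particular, $g(S)=1$ implies $g(S+v)\in\{1,-2\}$.
* **(R2)** If $S\ne\emptyset$ and $A\subseteq S$, then $\langle A,S\rangle\in\Pi$. In particular, $\langle A,S\rangle\ne-5$, and if $\langle A,S\rangle$ is odd then it equals 1.

We write small sets without braces. In every expansion of $\langle A,S\rangle$, the terms are grouped by increasing $|R|$.

### 5.2. Sets of size at most five

By (R1), each 3-set has $g=1$ or $g=-2$. Call it a *block* if $g=1$. An *arc* is a subset of $V$ containing no block.

**Lemma 8.** *Two distinct blocks share at most one element. Each 4-set $S$ has $g(S)\in\{1,4\}$, and $g(S)=1$ if $S$ contains a block.*

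*Proof.* Let $S$ be a 4-set and $s=g(S)$. Suppose $S$ contains $\ell$ blocks, of which $\ell_i$ contain $i$ and $\ell_{ij}$ contain both $i$ and $j$. Then
$$
\langle\emptyset,S\rangle=s+3\ell-3,\qquad
\langle i,S\rangle=2-3\ell_i-s,\qquad
\langle ij,S\rangle=s+3\ell_{ij}-3 .
$$
If $\ell=0$, then both $s$ and $s-3$ lie in $\Pi$. One of them is odd, so $s\in\{1,4\}$.

Let $\ell\ge1$, so that $s\in\{1,-2\}$. If $s=-2$, the third formula forces $\ell_{ij}\ge1$ for every pair. Then $\ell\ge3$, so some $i$ has $\ell_i=3$, giving $\langle i,S\rangle=-5$. Hence $s=1$.

The first formula now gives $\ell\le2$. If $\ell=2$, some $i$ has $\ell_i=2$, and again $\langle i,S\rangle=-5$. So $\ell=1$. Thus no 4-set contains two blocks, which proves the first assertion. ∎

Call a 4-set *heavy* if $g=4$ and *light* if $g=1$. Heavy sets are arcs.

If $A$ is a maximal arc, each element outside $A$ forms a block with a pair in $A$. Each pair lies in at most one block, so
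$$
n\le |A|+\binom{|A|}{2}. \tag{6}
$$

**Lemma 9.** *Let $R$ be a 5-set.*

*(a) If $R$ contains both a heavy set and a light set, then $g(R)=-2$.*

*(b) If $R$ contains no heavy set, and some $i\in R$ lies in no block contained in $R$, then $g(R)=1$.*

*(c) If $R$ is an arc, it contains 0, 2 or 5 heavy sets. In the last case $g(R)=-8$.*

*Proof.* Put $s=g(R)$. Part (a) follows from (R1).

In (b), we have $s\in\{1,-2\}$ and $\langle i,R\rangle=1+4-12+4+s=s-3$. So $s=1$.

For (c), suppose $R$ contains $p$ heavy sets, of which $p_i$ contain $i$ and $p_{ij}$ contain both $i$ and $j$. If $1\le p\le4$, then $s=-2$, and
$$
\langle i,R\rangle=1+4-12+(4+3p_i)-2=3p_i-5,
$$
$$
\langle ij,R\rangle=-\bigl(1-6+(3+3p_{ij})-2\bigr)=4-3p_{ij}.
$$
If $p=1$, some $p_i$ equals 0. If $p\in\{3,4\}$, some $p_{ij}$ equals 3. Both cases contradict (R2).

If $p=5$, then $s\in\{-2,4,-8\}$ by (R1), and $\langle i,R\rangle=1+4-12+16+s=s+9$. Hence $s=-8$. ∎

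Call a 5-element arc *full* if all five of its 4-subsets are heavy.

### 5.3. Two extreme cases

**Lemma 10.** *If there is no heavy set, then $n\le15$. If there is a full arc, then $n\le21$.*

*Proof.* Suppose there is no heavy set, and let $W$ be a 6-element arc. By Lemma 9(b), its 5-subsets have $g=1$, so $s=g(W)\in\{1,-2\}$. For a 3-set $T\subset W$,
$$
\langle T,W\rangle=-(-2+3+3+s)=-4-s,
$$
$$
\langle\emptyset,W\rangle=-5+6+15-40+15+6+s=s-3.
$$
One of these equals $-5$, a contradiction. So arcs have at most five elements, and (6) gives $n\le15$.

Now suppose there is a full arc, and extend it to a maximal arc $A$. We claim that if $W\subseteq A$ is a 6-set and $W-v$ is full, then all 5-subsets of $W$ are full.

Form a graph on $W$ by joining $x$ and $y$ when $W-x-y$ is heavy. The degree of $x$ is the number of heavy subsets of $W-x$. Since $v$ has degree 5, Lemma 9(c) shows that all degrees are 2 or 5. The number of vertices of degree 5 is even. If it exceeds two, then all degrees are 5, as claimed.

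Otherwise exactly two vertices $v,w$ have degree 5, and the other four are pairwise nonadjacent. The 4-subsets of $W$ containing $vw$ are then light, and the 5-subsets containing $vw$ have $g=-2$. Since also $g(W-v)=-8$, rule (R1) gives $g(W)=4$. Then
$$
\langle vw,W\rangle=1-8+6-8+4=-5,
$$
a contradiction. This proves the claim.

Exchanging one element at a time, we find that every 5-subset of $A$ is full. For a 6-set $W\subseteq A$, the value $g(W)$ is even by (R1), and for distinct $v,w\in W$,
$$
\langle vw,W\rangle=1-8+24-32+g(W)=g(W)-15.
$$
This is odd, so $g(W)=16$. For a 7-set $Y\subseteq A$, the value $g(Y)$ is again even, and
$$
\langle\emptyset,Y\rangle=-\bigl(-5+7+21-70+140-168+112+g(Y)\bigr)=-37-g(Y).
$$
This is odd, so $g(Y)=-38\notin\Pi$, a contradiction. Hence $|A|\le6$, and (6) gives $n\le21$. ∎

### 5.4. The remaining case

We may now assume that there is a heavy set but no full arc. Thus **every 5-element arc contains exactly 0 or 2 heavy sets.**

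For a 3-element arc $T$, let
$$
\Gamma(T)=\{v\notin T:T+v\text{ is heavy}\}.
$$
No block consists of two elements of $T$ and one of $\Gamma(T)$.

Say that $u,v\in\Gamma(T)$ are *linked, with colour $t$*, if $t\in T$ and $tuv$ is a block. By Lemma 8, a linked pair has only one colour, and the linked pairs of each colour form a matching.

If distinct $u,v\in\Gamma(T)$ are not linked, then $T+u+v$ is an arc whose two heavy subsets are $T+u$ and $T+v$. In that case,
$$
g(T+u+v)=-2,\quad\text{and } tt'uv \text{ is light for all distinct } t,t'\in T. \tag{7}
$$

**Lemma 11.** *If a 3-set $I\subseteq\Gamma(T)$ contains no linked pair, then $I+t$ is heavy for every $t\in T$.*

*Proof.* Let $W=T\cup I$. The only possible block in $W$ is $I$.

Suppose that no $I+t$ is heavy. By (7) and Lemma 9(b), $g(I+t+t')=1$ for all distinct $t,t'\in T$. So $s=g(W)\in\{1,-2\}$. Since
$$
\langle T,W\rangle=-(-2+12-6+s)=-4-s,
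$$
we have $s=-2$. If $I$ is a block, then
$$
\langle I,W\rangle=-(1+3+3-2)=-5.
$$
If $I$ is not a block, then
$$
\langle\emptyset,W\rangle=-5+6+15-40+24-3-2=-5.
$$
Both are impossible.

So some $I+t$ is heavy, and therefore $W$ is an arc. For $t'\in T-t$, the arc $I+t+t'$ contains a second heavy set. By (7), that set is $I+t'$. ∎

**Lemma 12.** *Any four elements of $\Gamma(T)$ contain at least two linked pairs.*

*Proof.* Suppose that $i,j,k,l\in\Gamma(T)$ are distinct and that no pair of them, except possibly $kl$, is linked.

If $kl$ is not linked, take any $t\in T$. By Lemma 11, the four 4-subsets of $tijkl$ containing $t$ are heavy. Every triple in $tijkl$ lies in one of them. So $tijkl$ is an arc with at least four heavy subsets, a contradiction.

We may therefore write $T=\{1,2,3\}$, where $L=1kl$ is a block. Let $W=12ijkl$. By Lemma 11, the sets
$$
1ijk,\quad 1ijl,\quad 2ijk,\quad 2ijl
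$$
are heavy. In particular, $ijk$ and $ijl$ are not blocks. Neither are $ikl$ and $jkl$, since they share two elements with $L$. So $L$ is the only block in $W$.

The arc $2ijkl$ already has two heavy subsets, so $2ikl$ and $2jkl$ are light. Every 4-set containing $L$ is light. Together with (7), this shows that all 4-subsets of $W$ containing $12$ are light. Parts (b) and (a) of Lemma 9 now give
$$
g(12ikl)=g(12jkl)=1,\qquad g(12ijk)=g(12ijl)=g(1ijkl)=-2.
$$
Thus $s=g(W)\in\{1,-2\}$, and
$$
\langle 12,W\rangle=1-8+6+(1+1-2-2)+s=s-3,
$$
$$
\langle L,W\rangle=-\bigl(1+3+(1+1-2)+s\bigr)=-4-s.
$$
One of these equals $-5$, a contradiction. ∎

We can now bound $n$. Fix a heavy set $Q$. At most $\binom42=6$ elements outside $Q$ form a block with a pair in $Q$. For any other $v\notin Q$, the set $Q+v$ is an arc, so it contains a second heavy set $Q-i+v$ with $i\in Q$. Thus $v$ belongs to one of the four sets
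$$
\Gamma_i=\{v\in\Gamma(Q-i)\setminus\{i\}: Q+v\text{ is an arc}\},\qquad i\in Q.
$$

Fix $i\in Q$ and put $T=Q-i$. Then $i\in\Gamma(T)$, and $i$ is linked to no element of $\Gamma_i$.

Suppose $|\Gamma_i|\ge5$. The linked pairs of two fixed colours form a union of two matchings, which is a bipartite graph. So some three elements of $\Gamma_i$ contain no linked pair of either colour. They contain at most one linked pair of the third colour. These three elements, together with $i$, contradict Lemma 12.

Hence $|\Gamma_i|\le4$ for each $i$, and
$$
n\le4+6+4\cdot4=26.
$$
With Lemmas 7 and 10, this proves the first assertion of Theorem 2. The other assertions follow from it and Theorem 1. ∎

## 6. Proof of Theorem 3

We construct a higher-dimensional version of the improper Latin squares of Jacobson and Matthews [12].

Let $k\ge3$ and $K=\{0,1,\dots,k\}$. Any two of the permutations
$$
\mathrm{id},\qquad (0\ 1)(2\ 3\ \cdots\ k),\qquad (0\ 2)(1\ \ k\ \ k{-}1\ \cdots\ 3)
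$$
disagree at every element of $K$. For $k=3$, the last one is $(0\ 2)(1\ 3)$. Every Latin rectangle extends to a Latin square [11], so these permutations are rows $0,1,2$ of the multiplication table of a quasigroup $(K,\circ)$. In this quasigroup, $\{0,1\}$ and $\{0,2\}$ are groups of order two with identity 0.

Let
$$
L=\{x\in K^n:(\cdots(x_1\circ x_2)\circ\cdots)\circ x_n=0\}.
$$
The set $L$ meets each line of $K^n$ exactly once. Let $w(x)$ be the number of nonzero coordinates of $x$. For $c\in\{1,2\}$, a point $x\in\{0,c\}^n$ lies in $L$ exactly when $w(x)$ is even.

Define $B_c(x)=(-1)^{w(x)}$ on $\{0,c\}^n$ and $B_c(x)=0$ elsewhere. Each $B_c$ has zero line sums, so
$$
G=\mathbf 1_L-B_1-B_2
$$
has all line sums equal to 1. The two cubes meet only at the origin. Hence $G=-1$ at the origin, and $G\in\{0,1\}$ everywhere else.

Define $Z$ with $n$ skew classes, each a copy of $\{1,\dots,k\}$. Give a transversal $x$ nullity $G(x)$, and give all smaller subtransversals nullity 0. Each transversal carries a free matroid or a circuit, so (M1) holds. Since $n\ge2$, a line of $K^n$ meeting $\{1,\dots,k\}^n$ avoids the origin, so it contains only one point with $G=1$. This gives (M2).

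Identify $0$ with $*$. The function $1-(k+1)G$ has zero line sums and equals $(-k)^G$ away from the origin. By the uniqueness noted after (4), it is $F_Z$. Thus $\tau(N)\in\Pi_k$ for every proper minor $N$ of $Z$, while $\tau(Z)=k+2$.

Since $1<k+2<k^2$, we have $\tau(Z)\notin\Pi_k$. Theorem 1 completes the proof. ∎

## 7. Proof of Theorem 4

We use two known results.

* Every matroid representable over $\mathrm{GF}(4)$ is vf-safe (Brijder and Hoogeboom [7]).
* A 3-connected matroid in $\mathcal N$ that is not representable over $\mathrm{GF}(4)$ is isomorphic either to $P_8''$ or to a minor of $S(5,6,12)$ with rank and corank at least 4 (Geelen, Oxley, Vertigan and Whittle [10]).

Here $S(5,6,12)$ is the 12-element matroid whose bases are the 6-sets other than the 132 hexads of the Steiner system of the same name. The matroid $P_8''$ is obtained from it by deleting two elements, contracting two elements, and relaxing two circuit-hyperplanes [10].

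### The five matroids are not vf-safe

This was found by computer in [5], and can also be checked directly. Suppose $M$ has $n$ elements and rank $r$, and that its dependent $r$-sets consist of $h$ circuit-hyperplanes. Then
$$
\tau(M)=(-1)^n\Bigl(\sum_{j=0}^n\binom nj(-2)^{|j-r|}+3h\Bigr).
$$
For $U_{2,6}$, $P_6$ and $F_7^-$, the sum over $j$ is $-5$, $-8$ and $-13$, and $h$ is $0$, $1$ and $6$, respectively. In each case $\tau=-5$. Since $\tau$ is invariant under duality, Theorem 1 shows that every vf-safe matroid lies in $\mathcal N$.

### Every matroid in $\mathcal N$ is vf-safe

Suppose not, and let $M\in\mathcal N$ be a minor-minimal counterexample. By Theorem 2, $\tau(M)=-5$. Modulo 2, $\tau(M)$ counts the bases of $M$, so **$M$ has an odd number of bases.**

We first show that $M$ is 3-connected. Since $\tau$ is multiplicative over direct sums, $M$ is connected. If it is not 3-connected, then it is the 2-sum of matroids $M_1,M_2$ isomorphic to proper minors of $M$ [13, Theorem 8.3.1]. Both are vf-safe. Write $E(M_i)=E_i+p$, where $p$ is the basepoint.

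For $Y_i\subseteq E_i$, put
$$
s_i=[p\in\mathrm{cl}_{M_i}(Y_i)],\qquad m_i=d_{M_i}(Y_i)-1+s_i.
$$
The rank function of a 2-sum satisfies
$$
r_M(Y_1\cup Y_2)=r_{M_1}(Y_1)+r_{M_2}(Y_2)-s_1s_2,\qquad r(M)=r(M_1)+r(M_2)-1.
$$
It follows that
$$
d_M(Y_1\cup Y_2)=m_1+m_2+[s_1=s_2].
$$

Let $\mathbf v_i(Y_i)$ be the vector of values of $F_{M_i}$ on the line in direction $p$ through $Y_i$, listed in the order $p$ absent, $p$ present, star. Since $d_{M_i}(Y_i+p)=d_{M_i}(Y_i)+2s_i-1$,
$$
\mathbf v_i(Y_i)=
\begin{cases}
(-2)^{m_i}(1,-2,1)&\text{if }s_i=1,\\
(-2)^{m_i}(-2,1,1)&\text{if }s_i=0.
\end{cases}
$$
Two rearrangements of $(1,1,-2)$ have dot product $6$ if they are equal and $-3$ otherwise. Therefore
$$
\mathbf v_1(Y_1)\cdot\mathbf v_2(Y_2)=-3\,(-2)^{d_M(Y_1\cup Y_2)}.
$$
Summing over $Y_1$ and $Y_2$ gives
$$
\mathbf w_1\cdot\mathbf w_2=-3\,\tau(M),\qquad\text{where }\ \mathbf w_i=(-1)^{|E_i|}\sum_{Y_i\subseteq E_i}\mathbf v_i(Y_i).
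$$
By (4), $\mathbf w_i$ lists the values of $F_{M_i}$ on the line in direction $p$ through the all-star point. Since $M_i$ is vf-safe, (5) shows that $\mathbf w_i$ is an element of $\Pi$ times a rearrangement of $(1,1,-2)$. Hence $\tau(M)\in\Pi$, a contradiction.

So $M$ is 3-connected. It is not representable over $\mathrm{GF}(4)$, since it is not vf-safe. It is therefore one of the matroids in the theorem of [10].

Suppose $M\cong S(5,6,12)/C\backslash C'$, with $C$ independent and $C'$ coindependent. The rank and corank conditions give $|C|,|C'|\le2$. The bases of $M$ correspond to the 6-sets that contain $C$, avoid $C'$, and are not hexads.

The hexads form a 5-design and $|C|+|C'|\le4$. So, among the 6-sets containing $C$ and avoiding $C'$, the proportion of hexads is $132/\binom{12}{6}=1/7$. The number of bases of $M$ is thus six times the number of these hexads, which is even.

For $|C|=|C'|=2$, this count is $\frac67\binom84=60$. Hence $P_8''$ has 62 bases, which is also even.

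In every case this contradicts the fact that $M$ has an odd number of bases. ∎
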